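\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{kriz}{K\v{r}\'{\i}\v{z}'s Theorem}
\newtheorem*{phj}{Polynomial Hales--Jewett Theorem}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
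\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}

\title{A density version of K\v{r}\'{\i}\v{z}'s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: Euclidean Ramsey theory, density, Hales--Jewett theorem, solvable groups.}

\begin{abstract}
We prove the following density version of \Kriz's theorem in Euclidean Ramsey theory.
\medskip

\noindent \textit{Let $F$ be a finite subset of a Euclidean space on which a solvable group of isometries acts transitively. For every $\delta>0$ there is a finite subset $Y$ of a Euclidean space such that every subset of $Y$ of density at least $\delta$ contains a congruent copy of $F$.}
\medskip

\noindent This applies to all regular polygons and answers a question of R\"odl and Sales. The proof rests on a general principle which turns a Hales--Jewett property of a finite group into a density theorem.
\end{abstract}

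\maketitle

\tableofcontents


\section{Introduction}

\noindent 1.1. \textbf{Overview.} A partition theorem finds a pattern in one of finitely many pieces of a structure. Its density version finds the pattern in every piece of positive proportion. This paper supplies the density version of a central partition theorem of Euclidean Ramsey theory.
\medskip

\noindent 1.1.1. \textit{The coloring versions.} Following \cite{E}, a finite set $F\subseteq\rr^d$ is called \textit{Ramsey} if for every $t$ there is a finite subset $Y$ of a Euclidean space such that every $t$-coloring of $Y$ has a monochromatic congruent copy of $F$. Ramsey sets lie on spheres, and products of Ramsey sets are Ramsey \cite{E}. Frankl and R\"odl \cite{FR} proved that simplices are Ramsey. The next result \cite{Kr} goes well beyond products of simplices.

\begin{kriz}
Every finite subset of a Euclidean space on which a solvable group of isometries acts transitively is Ramsey.
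\end{kriz}

The Hales--Jewett Theorem \cite{HJ}, applied to $F^n$, gives a monochromatic copy of $\sqrt{s}\,F$, where $s$ is the cardinality of the wildcard set. This works for every $F$, Ramsey or not. The whole difficulty is to know $s$ in advance. Leader, Russell and Walters \cite{LRW} made this point of view precise, and Kanellopoulos and Karamanlis \cite{KK} developed it for solvable groups.
\medskip

\noindent 1.1.2. \textit{The density versions.} The density Hales--Jewett Theorem is due to Furstenberg and Katznelson \cite{FK}. Dodos, Kanellopoulos and Tyros \cite{DKT} proved a density version of the Carlson--Simpson Theorem, which gives control over the \textit{position} of the wildcard set. Euclidean problems call for control over its \textit{cardinality}, and neither theorem provides this.

Call $F$ \textit{density Ramsey} if for every $\delta>0$ there is a finite subset $Y$ of a Euclidean space such that every $A\subseteq Y$ with $\#A\geqslant\delta\,\#Y$ contains a congruent copy of $F$. Subsets of products of simplices are density Ramsey, in a very strong form \cite{FR}. This does not cover any regular polygon with five or more vertices. Indeed, a nonconstant affine function takes at least three values on its vertices, so the polygon lies in no product of simplices. R\"odl and Sales observed that \Kriz's proof gives no density result, and asked whether regular polygons are density Ramsey \cite[Question 5.2]{RS}.
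\medskip

\noindent 1.2. \textbf{The main results.} We answer this question in the full generality of \Kriz's Theorem.

\begin{thmA}
Every finite subset of a Euclidean space on which a solvable group of isometries acts transitively is density Ramsey. In particular, every regular polygon is density Ramsey.
\end{thmA}

Theorem A follows from two independent results. Let $G$ be a finite group. For $x\in G^n$, $g\in G$ and $T\subseteq[n]$, let $x\cdot g^T$ be obtained from $x$ by multiplying the coordinates in $T$ on the right by $g$. The set $\{x\cdot g^T:g\in G\}$ is a \textit{line of size} $\#T$. We say that $G$ has the \textit{linear Hales--Jewett property} if there is a constant $C$ with the following property. For every $t$ there are positive integers $s\leqslant n\leqslant Cs$ such that every $t$-coloring of $G^n$ has a monochromatic line of size exactly $s$.

The first result passes from colorings to density and makes no use of solvability.

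\begin{thmB}
Let $G$ be a finite group with the linear Hales--Jewett property. If $G$ acts transitively by isometries on a finite subset $F$ of a Euclidean space, then $F$ is density Ramsey.
\end{thmB}

The second verifies the hypothesis. The results of \cite{Kr,KK} give lines of prescribed size, and the point here is that this size is a fixed proportion of the dimension.

\begin{thmC}
Every finite solvable group has the linear Hales--Jewett property.
\end{thmC}

We do not verify the hypothesis of Theorem B for nonsolvable groups, and we do not decide whether every Ramsey set is density Ramsey. The proof uses ultraproducts and gives no bounds.

The closest earlier density results that we know are of two kinds. Guruswami and Li \cite{GL} treat measurable subsets of spheres and a class of simplices. H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM} and Bhangale, Khot, Liu and Minzer \cite{BKLM} count certain patterns in dense subsets of product spaces. There the coordinates are sampled independently, so the number of active coordinates fluctuates.
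\medskip

\noindent 1.3. \textbf{Structure of the paper.} Notation and cited tools are collected in \S 2. Theorem C is proved in \S 3, by \Kriz's induction with the polynomial Hales--Jewett Theorem in place of Ramsey's Theorem.

The next four sections concern subsets of $G^N$ for infinite $N$. In \S 4 we define the \textit{order} of a set. Sets of order one are the noise stable sets, and in \S 5 we prove multiple recurrence for them by a Gaussian argument. The core of the paper is \S 6. There we show that the sections of a set of order $j$ can be approximated by finitely many fixed sets, as long as we stay inside a suitable set of order $j-1$. In \S 7 this is combined with a coloring argument, in the manner of Furstenberg's treatment of compact extensions \cite{Fu}, to give multiple recurrence for every order.

Euclidean geometry enters only in \S 8, where we reduce Theorem B to sets of bounded order. Theorem A and a measurable consequence are derived in \S 9.


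\section{Background material}

Throughout, $G$ is a finite group, $[n]=\{1,\dots,n\}$, and $\#$ denotes cardinality. An \textit{$m$-dimensional subspace of size $s$} of $G^n$ is a set of the form
\[ \{x\cdot g_1^{T_1}\cdots g_m^{T_m}: g_1,\dots,g_m\in G\}, \]
where $T_1,\dots,T_m$ are disjoint sets of cardinality $s$.
\medskip

\noindent 2.1. \textbf{Cited results.} The first is due to Bergelson and Leibman \cite{BL}.

\begin{phj}
For every finite set $X$ and all $a,t\geqslant 1$ there is $M$ with the following property. For every $t$-coloring of $X^{[M]^a}$ there are a word $w$ and a nonempty $J\subseteq[M]$ such that all words which agree with $w$ outside $J^a$ and are constant on $J^a$ have the same color.
\end{phj}

We also use two limit theorems. Both concern a fixed finite number of polynomials with fixed degrees and bounded $L^2$ norms.
\begin{enumerate}
\item[(I)] \textit{The invariance principle} \cite{Mo}. Suppose that the polynomials are multilinear in independent copies of a fixed finite-valued random vector whose components are centered and orthonormal. If all influences tend to zero, then replacing the random vectors by standard Gaussian vectors does not change the limit of the joint law.
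\item[(II)] \textit{The fourth moment theorem} \cite{NP,PT}. Suppose that each polynomial belongs to a Wiener chaos and that the covariances converge. If the contractions $q\otimes_s q$, $1\leqslant s<\deg q$, tend to zero for each of the polynomials $q$, then the joint law converges to a centered Gaussian law.
\end{enumerate}

\noindent 2.2. \textbf{Models.} Fix a nonprincipal ultrafilter on $\mathbb{N}$. An \textit{internal space} is an ultraproduct of finite probability spaces, with its Loeb measure. Fubini's theorem holds for products of internal spaces, and every bounded measurable function is almost everywhere the standard part of an internal function; see \cite{ES}. Unless stated otherwise, functions are real, bounded and measurable, and null sets are ignored.

A \textit{model} is an internal space
\[ \Omega=W\times G^N, \]
together with an internal measure-preserving action of $\Sym(N)$ on $W$. Here $N$ is an ultraproduct of finite sets whose cardinalities tend to infinity, $\Sym(N)$ is the group of its internal permutations, and $G^N$ carries the uniform measure. We write $\omega=(w,x)$ for points and $\mu$ for the measure. The group $\Sym(N)$ acts on $\Omega$ by acting on $W$ and permuting the coordinates of $x$. A function or set is \textit{symmetric} if it is invariant under each element of $\Sym(N)$.

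A \textit{region} is an internal subset $b$ of $N$. Its \textit{size} $|b|$ is the standard part of $\#b/\#N$, and $x_b$ is the restriction of $x$ to $b$. If $|S|>0$, then $\Omega=(W\times G^{N\setminus S})\times G^S$ is again a model, which we call \textit{the model over $S$}. We may also \textit{extend} a model by multiplying $W$ by another internal space with an action of $\Sym(N)$.
\medskip

\noindent 2.3. \textbf{Conditional expectations.} For a tuple $\bb=(b_1,\dots,b_j)$ of disjoint regions, let $\cA(\bb)$ be the $\sigma$-algebra generated by all functions $u$ such that, for some $i$, $u$ does not depend on $x_{b_i}$. We write $\ave_\bb$ for the conditional expectation on $\cA(\bb)$. For a single region $b$, the operator $\ave_b$ is the average over $x_b$.

Inclusions and unions of tuples are understood componentwise. Shrinking the regions enlarges $\cA(\bb)$. Also, $\ave_\bb$ commutes with every internal measure-preserving bijection of $\Omega$ which fixes $x_{b_1},\dots,x_{b_j}$ and acts on the other variables independently of them. The next lemma belongs to the standard calculus of hypergraph limits \cite{ES}.

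\begin{lem}\label{l:calc}
Let $\bb=(b_1,\dots,b_j)$ be a tuple of disjoint regions.
\begin{enumerate}
\item[(i)] Let $\Omega=\Omega_0\times\Omega_1$, where $x_{b_1},\dots,x_{b_j}$ are variables of $\Omega_0$. If $u$ is a function on $\Omega_0$, then $\ave_\bb u$ is the same whether it is computed in $\Omega_0$ or in $\Omega$. Moreover, $\ave_\bb$ commutes with averaging over $\Omega_1$.
\item[(ii)] If $c,c'$ are disjoint from each other and from $\bb$, then $\ave_{c,\bb}\,\ave_{c',\bb}=\ave_{c\cup c',\bb}$.
\item[(iii)] If $\ave_\bb u=0$, then $\|u\|_{\square(\bb)}=0$, where
\[ \|u\|_{\square(\bb)}^{2^j}=\ave\prod_{e\in\{0,1\}^j}u(\omega^e). \]
Here each $x_{b_i}$ has two independent copies, and $\omega^e$ uses the copy $e_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u_0$ be the conditional expectation computed in $\Omega_0$. Let $v=v_1\cdots v_j$, where $v_i$ is a function on $\Omega$ not depending on $x_{b_i}$. Almost every section of $v$ over $\Omega_0$ is a product of the same kind, so $u-u_0$ is orthogonal to $v$ by Fubini's theorem. This proves the first claim. Thus the self-adjoint operator $\ave_\bb$ preserves $L^2(\Omega_0)$, which gives the second.

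(ii) Products $uv$, where $u$ does not depend on $x_{c'}$ and $v$ is $\cA(\bb)$-measurable, span a dense subspace of $L^2(\cA(c',\bb))$. We have $\ave_{c,\bb}(uv)=v\,\ave_{c,\bb}u$, and by (i) this function is $\cA(c\cup c',\bb)$-measurable. Since $\cA(c\cup c',\bb)$ is contained in both $\cA(c,\bb)$ and $\cA(c',\bb)$, the claim follows.

(iii) Fix the second copies. The product of the terms with $e\neq 0$ is then $\cA(\bb)$-measurable.
\end{proof}


\section{A Hales--Jewett theorem for solvable groups}

In this section we prove Theorem C. The order in which classes are merged is taken from \cite{Kr}.

\begin{defn}
An equivalence relation $E$ on $G$ is \emph{good, with constant $C$,} if for every $t$ there are positive integers $s\leqslant n\leqslant Cs$ with the following property. For every $t$-coloring of $G^n$ there are $x\in G^n$ and $T\subseteq[n]$ with $\#T=s$ such that the color of $x\cdot g^T$ depends only on the $E$-class of $g$.
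\end{defn}

Equality is good, and Theorem C says that the relation with a single class is good when $G$ is solvable.

\begin{lem}\label{l:prod}
Let $E$ be good with constant $C$. For all $m,t$ there are $s$ and $n\leqslant Cms$ such that every $t$-coloring of $G^n$ has an $m$-dimensional subspace of size $s$ on which the color depends only on the $E$-classes of $g_1,\dots,g_m$.
\end{lem}

\begin{proof}
We use induction on $m$. Take $s',n'$ for $m-1$ variables and $t^{\#G}$ colors, and then $s'',n''$ for one variable and $t^{(\#G)^{n'}}$ colors. Consider a $t$-coloring of $G^{n'}\times G^{n''}$. Color each point of the second factor by the coloring it induces on the first, and select a line. Then color each point of the first factor by the coloring it induces on this line, and select a subspace. Their product has the required property, except that its variables have sizes $s'$ and $s''$.

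To equalize the sizes, repeat every coordinate of the first factor $s''$ times and every coordinate of the second $s'$ times. This gives $s=s's''$ and $n=n's''+n''s'\leqslant Cms$.
\end{proof}

\begin{lem}\label{l:two}
Let $q=2^a$ with $a\geqslant1$. For every $t$ there is $m$ such that every $t$-coloring of $\zz_q^m$ has a monochromatic set $\{y+i\one_T:i\in\zz_q\}$ in which every element of $\zz_q$ occurs exactly $m/(2q)$ times among the coordinates $y_l$, $l\in T$.
\end{lem}

\begin{proof}
Take $M$ from the Polynomial Hales--Jewett Theorem for $X=\zz_q$, $a$ and $t$. Index the coordinates by pairs $(U,z)$ with $U\subseteq[M]$ and $z\in\zz_q$, so that $m=2^Mq$. For every nonempty $I\subseteq[M]$ with $\#I\leqslant a$, fix a tuple $\iota(I)\in[M]^a$ whose set of entries is $I$. For $w\in\zz_q^{[M]^a}$ put
\[ \Phi(w)_{(U,z)}=z+\sum_{\varnothing\neq I\subseteq U,\ \#I\leqslant a}(-2)^{\#I-1}\,w(\iota(I)). \]
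The sum of $(-2)^{\#I-1}$ over all nonempty $I\subseteq U\cap J$ is $1$ if $\#(U\cap J)$ is odd and $0$ otherwise. The terms with $\#I>a$ vanish modulo $q$. Hence increasing $w$ by $i$ on $J^a$ increases $\Phi(w)$ by $i\one_T$, where $T=\{(U,z):\#(U\cap J)\text{ is odd}\}$.

If $J\neq\varnothing$, then $T$ contains half of the coordinates. For fixed $U$, the value $\Phi(w)_{(U,z)}$ runs through $\zz_q$ as $z$ does. It remains to apply the theorem to the coloring pulled back by $\Phi$.
\end{proof}

\begin{lem}\label{l:merge}
Let $E$ be good, and suppose that left multiplication by $h\in G$ permutes the classes of $E$. Then the relation obtained by merging all classes in one orbit of $h$ is good.
\end{lem}

\begin{proof}
Let the orbit consist of the $\ell$ classes of $z,hz,\dots,h^{\ell-1}z$, and let $E_r$ be obtained from $E$ by merging the first $r$ of them. Suppose that $r<\ell$ and that $E_r$ is good with constant $C$. We show that $E_{r+1}$ is good with constant $4C$.

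Let $q$ be the power of $2$ with $\ell\leqslant q<2\ell$, and identify $\zz_q$ with $\{0,\dots,q-1\}$. Put $\pi(y)=h^yz$ for $y<\ell$, and $\pi(y)=z$ for $y\geqslant\ell$. For $0\leqslant i\leqslant r$ we have
\begin{equation}\label{e:pad}
\pi(y+i)\ \text{ is $E_r$-equivalent to }\ \begin{cases} h^{y+i}z & \text{if } y<\ell,\\ z & \text{if } y\geqslant\ell.\end{cases}
\end{equation}
Indeed, the two sides are equal if $y+i<\ell$ as integers, and otherwise both lie in the merged class.

Given $t$, take $m$ from Lemma \ref{l:two}, and then $s,n$ from Lemma \ref{l:prod} for $E_r$. A $t$-coloring of $G^n$ induces, on a subspace of size $s$, a coloring $\chi$ of $G^m$ which depends only on the $E_r$-classes of the coordinates. Apply Lemma \ref{l:two} to $y\mapsto\chi(\pi(y_1),\dots,\pi(y_m))$ to obtain $y$ and $T$. Let $T'=\{l\in T:y_l<\ell\}$. Define $x\in G^m$ by $x_l=h^{y_l}$ for $l\in T'$ and $x_l=\pi(y_l)$ for $l\notin T'$.

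By \eqref{e:pad}, for $0\leqslant i\leqslant r$ the word $x\cdot(h^iz)^{T'}$ is coordinatewise $E_r$-equivalent to $\pi(y+i\one_T)$. So these $r+1$ words have the same color. If $g$ and $g'$ are $E$-equivalent, then $x\cdot g^{T'}$ and $x\cdot(g')^{T'}$ are coordinatewise $E$-equivalent, so they too have the same color. Thus the color of $x\cdot g^{T'}$ depends only on the $E_{r+1}$-class of $g$.

The corresponding line of $G^n$ has size $s'=sm\ell/(2q)$. This number does not depend on the coloring, and $n\leqslant Cms\leqslant 4Cs'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a series $\{1\}=H_0\lhd H_1\lhd\dots\lhd H_p=G$ with cyclic quotients. Suppose that the partition of $G$ into the cosets $H_ig$ is good, and let $h$ generate $H_{i+1}/H_i$. Left multiplication by $h$ permutes these cosets, and it still permutes the classes after some of its orbits have been merged. By repeated use of Lemma \ref{l:merge}, the partition into the cosets $H_{i+1}g$ is good. The theorem follows by induction.
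\end{proof}


\section{Functions of bounded order}

From now on a \textit{$j$-tuple} is a tuple of $j$ disjoint regions of positive size. We write $\bb\to0$ when all these sizes tend to zero.

\begin{defn}
A symmetric function $u$ has \emph{order at most $j$} if $\|u-\ave_\bb u\|_2\to0$ as the $j$-tuple $\bb\to0$. The order of a set is that of its indicator.
\end{defn}

Order at most $j$ implies order at most $j+1$. The functions of order at most $j$ are closed under continuous operations and bounded $L^2$ limits, and hence under bounded Borel operations. By Lemma \ref{l:calc}(i), order is not affected by extending the model.

\begin{lem}\label{l:limit}
Let $u$ be symmetric, and let $\ba$ be a possibly empty tuple whose union has size less than $1$. Then $\ave_{\ba,\bb}u$ converges in $L^2$ as $\bb\to0$ through $j$-tuples disjoint from $\ba$.
\end{lem}

\begin{proof}
By symmetry, $e(\bb)=\|\ave_{\ba,\bb}u\|_2^2$ depends only on the cardinalities of the regions of $\bb$, and it increases when they shrink. So $e(\bb)$ converges to its supremum as $\bb\to0$. If $\bb$ and $\bb'$ are small and disjoint, then
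\[ \|\ave_{\ba,\bb}u-\ave_{\ba,\bb\cup\bb'}u\|_2^2=e(\bb)-e(\bb\cup\bb') \]
is small, and the same holds with $\bb$ and $\bb'$ interchanged. Two arbitrary small tuples can be compared through a third one disjoint from both.
\end{proof}

\begin{cor}\label{c:struct}
If $u$ is symmetric, then $u^{(j)}=\lim_{\bb\to0}\ave_\bb u$ has order at most $j$, and $\ave_\bb(u-u^{(j)})=0$ for every $j$-tuple $\bb$.
\end{cor}

\begin{proof}
The limit is symmetric because a permutation carries $\ave_\bb u$ to the corresponding function of the permuted tuple. Letting $\bb'\to0$ inside $\bb$, we get $\ave_\bb u^{(j)}=\lim\ave_\bb\ave_{\bb'}u=\ave_\bb u$. Both claims follow.
\end{proof}

The next lemma is our source of functions of small order.

\begin{lem}\label{l:order}
Let $u$ be symmetric, let $\bb$ be a $j$-tuple, and let $S$ be a region of positive size disjoint from $\bb$. Then $\ave_\bb u$ has order at most $j$ in the model over $S$.
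\end{lem}

\begin{proof}
Clearly $\ave_\bb u$ is invariant under $\Sym(S)$. If $\bc$ is a $j$-tuple in $S$, then $\ave_{\bb\cup\bc}u$ is $\cA(\bc)$-measurable. So it suffices to show that $\ave_{\bb\cup\bc}u\to\ave_\bb u$ as $\bc\to0$. We enlarge one region at a time, using the estimate
\begin{equation}\label{e:cont}
\|\ave_{b,\ba}u-\ave_{b\cup c,\ba}u\|_2^2\leqslant\|u\|_2^2/n\qquad\text{whenever }\#b\geqslant n\,\#c.
\end{equation}
To prove it, partition $b\cup c$ into regions $c_0,c_1,\dots,c_n$, where $c_1=c$ and $c_1,\dots,c_n$ have equal cardinality. By Lemma \ref{l:calc}(ii) the projections $Q_l=\ave_{c_l,\ba}$ commute. Hence the vectors $(1-Q_l)\prod_{l'\neq l}Q_{l'}u$, $l\in[n]$, are mutually orthogonal. By symmetry they have equal norms, and the first one is the difference in \eqref{e:cont}.
\end{proof}

Given disjoint regions $R_1,\dots,R_m$ and $\bg\in G^m$, write
\[ \omega\cdot\bg=(w,\ x\cdot g_1^{R_1}\cdots g_m^{R_m}). \]
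A set $A$ is \textit{recurrent along} $(R_1,\dots,R_m)$ if
\begin{equation}\label{e:rec}
\mu\big(\{\omega:\ \omega\cdot\bg\in A\text{ for every }\bg\in G^m\}\big)>0.
\end{equation}
For symmetric $A$, this measure depends only on the cardinalities of the regions.


\section{Sets of order one}

\begin{prop}\label{p:one}
Let $A$ have order at most one and positive measure. Then $A$ is recurrent along any disjoint regions $R_1,\dots,R_m$ whose union has size less than $1$.
\end{prop}

The decomposition of polynomials used below is an ultraproduct form of an idea of De and Servedio \cite{DS}.

\begin{proof}
\textit{Step 1: reduction to independent coordinates.} Replace $A$ by an internal set which agrees with it almost everywhere. Let $(\tau_i)_{i\in N}$ be independent labels in $\{0,\dots,m\}$, with $\prob(\tau_i=l)=|R_l|$ for $l\geqslant1$ and $\alpha=\prob(\tau_i=0)>0$. Let $x^\bg$ be obtained from $x$ by multiplying $x_i$ on the right by $g_{\tau_i}$, where $g_0=1$.

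For almost every $\tau$, some permutation takes the regions $\tau^{-1}(l)$ to the regions $R_l$, up to a region of size zero. Since $A$ has order at most one, multiplying the coordinates in a region of size zero changes $A$ by a null set. So the measure in \eqref{e:rec} equals the probability that $(w,x^\bg)\in A$ for every $\bg$.

Consider the Efron--Stein decomposition $\one_A=\sum_Tf_T$ in the variable $x$. If $b$ contains each coordinate independently with probability $\beta$, then
\[ \ave\|\one_A-\ave_b\one_A\|_2^2=\sum_T\big(1-(1-\beta)^{\#T}\big)\|f_T\|_2^2. \]
Hence the weight of the components with $\#T>D$ tends to zero as $D\to\infty$. So for almost every $w$, the indicator of the section $A_w\subseteq G^N$ is an $L^2$ limit of internal functions of finite degree. We fix such a $w$ for which $A_w$ has positive measure. It suffices to show that, with positive probability, $x^\bg\in A_w$ for every $\bg$.
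\smallskip

\textit{Step 2: primitive polynomials.} Let $\mathcal{H}_r\subseteq L^2(G^N)$ consist of the standard parts of internal functions of finite norm which are homogeneous of degree $r$. This is a closed subspace, and by hypercontractivity its elements have moments of all orders. Call $q\in\mathcal{H}_r$ \textit{primitive} if it is orthogonal to
\begin{itemize}
\item all functions of a single coordinate, when $r=1$;
\item all products $uv$ with $u\in\mathcal{H}_s$, $v\in\mathcal{H}_{r-s}$ and $1\leqslant s<r$, when $r\geqslant2$.
\end{itemize}
The degree $r$ part of such a product differs from it by terms of lower degree. By induction on $r$, every element of $\mathcal{H}_r$ is therefore measurable with respect to countably many coordinates and primitive polynomials. The same is then true of $A_w$.

Let $L_0$ be the space of real functions on $G$ with mean zero. We view $q\in\mathcal{H}_r$ as a symmetric $r$-tensor over $\bigoplus_{i\in N}L_0$, with no entries on repeated coordinates. For $r=1$, being primitive means that all influences are infinitesimal. For $r\geqslant2$, it means that every flattening of the tensor into a matrix has infinitesimal operator norm. In that case the influences and the contractions are infinitesimal too. In particular, if $B$ is a linear operator on $L_0$, then the operator $B^{\otimes r}$, which applies $B$ in every slot, preserves primitive polynomials.

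For primitive $q$, the function $q(x^\bg)$ is a multilinear polynomial in an orthonormal system of functions of the independent pairs $(x_i,\tau_i)$. Its tensor is obtained from that of $q$ by applying an isometry in every slot. By (I) and (II), the variables $q(x^\bg)$, for all primitive $q$ and all $\bg$, are jointly Gaussian. They are independent of any finite family of pairs $(x_i,\tau_i)$, because deleting the terms which involve these pairs changes them infinitesimally. Variables of different degrees are uncorrelated. For $q,q'$ of degree $r$ we have
\begin{equation}\label{e:cov}
\ave\,q(x^\bg)q'(x^\bh)=\langle q,B_{\bg,\bh}^{\otimes r}q'\rangle,
\end{equation}
where $B_{\bg,\bh}$ is the operator on $L_0$ given by the covariance in a single coordinate.
\smallskip

\textit{Step 3: a finite-dimensional approximation.} The operators $B^{\otimes r}$ span a finite-dimensional algebra which is closed under adjoints. So every finite set of primitive polynomials lies in a finite-dimensional space $V$ which is spanned by primitive polynomials and whose part of degree $r$ is invariant under this algebra, for every $r$. Let $\mathbf{q}$ be an orthonormal basis of $V$, and let $K=(\#G)^m$.

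By martingale convergence we can choose $V$, a finite set $J\subseteq N$, a point $y\in G^J$ and a Borel set $U\subseteq\rr^{\dim V}$ of positive measure such that
\[ \prob\big(x\in A_w\mid x_J,\mathbf{q}(x)\big)>1-1/K\qquad\text{when }x_J=y\text{ and }\mathbf{q}(x)\in U. \]
Let $\mathcal{D}$ be the $\sigma$-algebra generated by $x_J$, $\tau_J$ and all the vectors $\mathbf{q}(x^\bh)$. The event $x^\bg\in A_w$ is determined by $x^\bg_J$ and $\mathbf{q}(x^\bg)$, together with coordinates outside $J$ and variables $q'(x^\bg)$ with $q'$ primitive and orthogonal to $V$. By Step 2 and \eqref{e:cov}, these last two families are jointly independent of $\mathcal{D}$. Therefore, on the event
\begin{equation}\label{e:event}
\tau_J=0,\qquad x_J=y,\qquad \mathbf{q}(x^\bg)\in U\ \text{ for every }\bg,
\end{equation}
each of the $K$ events $x^\bg\in A_w$ has conditional probability greater than $1-1/K$ given $\mathcal{D}$. It remains to show that \eqref{e:event} has positive probability.

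By independence we need only consider the last condition. Let $r$ be the largest degree occurring in $V$, and let $q_\bg\in V$ for $\bg\in G^m$. Given $\tau$, the Efron--Stein components supported in $\tau^{-1}(0)$ are unaffected by $\bg$ and are orthogonal to all the others. Hence
\[ \ave\Big(\sum_\bg q_\bg(x^\bg)\Big)^2\geqslant\alpha^r\Big\|\sum_\bg q_\bg\Big\|_2^2. \]
Thus $(\mathbf{q}(x^\bg))_\bg$ has the same law as $(\alpha^{r/2}Z+Y_\bg)_\bg$, where $Z$ is a standard Gaussian vector and $(Y_\bg)_\bg$ is an independent centered Gaussian family. With positive probability all the $Y_\bg$ are as small as we wish. When they are small enough, the sets $U-Y_\bg$ have an intersection of positive measure, since translation is continuous in $L^1$. So \eqref{e:event} has positive probability.
\end{proof}


\section{Lowering the order}

\noindent 6.1. \textbf{Replacing a small region by a large one.} A function $f$ of order at most $j$ is close to $\ave_{c,\bb}f$ when the $j$-tuple $(c,\bb)$ is small. We first show that, on a set of positive measure, $c$ can be enlarged to half of the coordinates.

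For a $j$-tuple $(c,\bb)=(c,b_1,\dots,b_{j-1})$ with $j\geqslant2$, let $\cC$ be the $\sigma$-algebra of sets which depend neither on $x_c$ nor on $x_{b_1}$. We write $\langle u,v\rangle_\cC=\ave[uv\mid\cC]$ and $\|u\|_\cC^2=\langle u,u\rangle_\cC$.

\begin{lem}\label{l:large}
Let $j\geqslant2$, let $f:\Omega\to[0,1]$ have order at most $j$, and let $0<\gamma<1$. Let $(c^\circ,\bb^\circ)$ be a $j$-tuple whose union has size at most $1/8$. Then there is a $j$-tuple $(c,\bb)\subseteq(c^\circ,\bb^\circ)$ with the following property. For every $V\in\cC$ with $\mu(V)>\gamma$ there is a region $S$, disjoint from $(c^\circ,\bb^\circ)$ and with $|S|\geqslant1/2$, such that
\[ \|f-\ave_{S\cup c,\bb}f\|_\cC\leqslant\gamma \]
on a subset of $V$ of positive measure.
\end{lem}

\begin{proof}
Put $\alpha=\gamma^3/7$. Choose $0<\beta<1$ such that $\|f-\ave_\ba f\|_2\leqslant\alpha$ for every $j$-tuple $\ba$ with sizes at most $\beta$. Fix such a tuple $(c^*,\bb^*)\subseteq(c^\circ,\bb^\circ)$. There are $M$ and functions $u_i,v_i,\varphi_i$ bounded by $1$ with
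\begin{equation}\label{e:rank}
\Big\|f-\sum_{i=1}^Mu_iv_i\varphi_i\Big\|_2\leqslant2\alpha.
\end{equation}
Here $u_i$ does not depend on $x_{c^*}$, $v_i$ does not depend on $x_{b_1^*}$, and $\varphi_i$ is $\cA(b_2^*,\dots,b_{j-1}^*)$-measurable. When $j=2$ we take $\varphi_i=1$. These properties persist when the regions shrink.

Put $\tau=(\alpha/M)^2$ and fix an integer $L\geqslant3/(\beta\tau)$. Choose disjoint regions $I_1,\dots,I_L$ outside $(c^\circ,\bb^\circ)$, of equal cardinality and of size $3/(4L)$. For $U\subseteq[L]$ let $I_U=\bigcup_{l\in U}I_l$. We now let $(c,\bb)\to0$ inside $(c^*,\bb^*)$, keeping everything else fixed. We write $o(1)$ for quantities which tend to zero in $L^1$.
\smallskip

\textit{Step 1: two decompositions.} Let $\bb'=(c,b_2,\dots,b_{j-1})$. For $T\subseteq[L]$ put
\[ P_T=\prod_{l\in T}(1-\ave_{I_l,\bb})\prod_{l\notin T}\ave_{I_l,\bb}, \]
and define $P_T'$ in the same way with $\bb'$ in place of $\bb$. By Lemma \ref{l:calc}(ii), the $P_T$ are mutually orthogonal projections whose sum is the identity, and
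\begin{equation}\label{e:sum}
1-\ave_{I_U,\bb}=\sum_{T\cap U\neq\varnothing}P_T\qquad\text{for }U\neq\varnothing.
\end{equation}
They commute with multiplication by $\cA(\bb)$-measurable functions. Since $\cC\subseteq\cA(\bb)$, they are also self-adjoint for $\langle\cdot,\cdot\rangle_\cC$. The same statements hold for $P_T'$ and $\bb'$.

Expanding the products and applying Lemma \ref{l:limit} with $\ba=(I_U)$, we get
\begin{equation}\label{e:same}
\|P_Tf-P_T'f\|_2\to0.
\end{equation}
Let $p_T=\|P_Tf\|_\cC^2$, so that $\sum_Tp_T\leqslant1$. At a given point, call $T$ \textit{light} if $p_T\leqslant\tau$. Call $T$ \textit{long} if $\#T>1/\beta$.
\smallskip

\textit{Step 2: the light sets carry little weight.} Let $uv\varphi$ be one of the terms in \eqref{e:rank}. The function $v\varphi$ is $\cA(\bb)$-measurable. By Lemma \ref{l:calc}(i), $P_Tu$ does not depend on $x_c$, so $(P_Tu)\varphi$ is $\cA(\bb')$-measurable. It is also bounded by $2^L$. Using \eqref{e:same} twice, we obtain
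\begin{align*}
\langle P_Tf,uv\varphi\rangle_\cC&=\langle P_Tf,(P_Tu)v\varphi\rangle_\cC\\
&=\langle P_T'f,(P_Tu)(P_T'v)\varphi\rangle_\cC+o(1)\\
&=\langle P_Tf,(P_Tu)(P_T'v)\varphi\rangle_\cC+o(1).
\end{align*}
Now $P_Tu$ does not depend on $x_c$, and $P_T'v$ does not depend on $x_{b_1}$. So they are conditionally independent given $\cC$, and
\[ |\langle P_Tf,uv\varphi\rangle_\cC|\leqslant\sqrt{p_T}\,\|P_Tu\|_\cC\,\|P_T'v\|_\cC+o(1). \]
Both $\sum_T\|P_Tu\|_\cC^2$ and $\sum_T\|P_T'v\|_\cC^2$ are at most $1$. By the Cauchy--Schwarz inequality, the sum of the left-hand side over the light sets is at most $\sqrt{\tau}+o(1)$.

Let $g=\sum_T\one_{\{p_T\leqslant\tau\}}P_Tf$. Then $\|g\|_2\leqslant1$, and \eqref{e:rank} gives
\begin{equation}\label{e:light}
\ave\sum_{T\text{ light}}p_T=\langle g,f\rangle\leqslant2\alpha+M\sqrt{\tau}+o(1)=3\alpha+o(1).
\end{equation}

\textit{Step 3: the long sets carry little weight.} Let $U$ be a random subset of $[L]$ with $\lceil\beta L\rceil$ elements. Then $|I_U|\leqslant\beta$, and $U$ meets any given long set with probability at least $1/2$. By \eqref{e:sum} and the choice of $\beta$,
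\begin{equation}\label{e:long}
\ave\sum_{T\text{ long}}p_T\leqslant2\,\ave_U\|f-\ave_{I_U,\bb}f\|_2^2\leqslant2\alpha^2.
\end{equation}

\textit{Step 4: the choice of $S$.} Put
\[ \mathrm{Err}=\|f-\ave_{c,\bb}f\|_\cC^2+\sum_{T\text{ light or long}}p_T. \]
By \eqref{e:light} and \eqref{e:long}, we can fix $(c,\bb)$ so small that $\ave\,\mathrm{Err}\leqslant\gamma^3$. If $\mu(V)>\gamma$, then $V\cap\{\mathrm{Err}\leqslant\gamma^2\}$ has positive measure.

At each point, the union of the sets which are neither light nor long has at most $1/(\beta\tau)\leqslant L/3$ elements. This union takes a constant value $H$ on some subset $V'$ of $V\cap\{\mathrm{Err}\leqslant\gamma^2\}$ of positive measure. Let $S=I_{[L]\setminus H}$, so that $|S|\geqslant1/2$. By Lemma \ref{l:calc}(ii) and \eqref{e:sum}, on $V'$ we have
\[ \|f-\ave_{S\cup c,\bb}f\|_\cC^2\leqslant\|f-\ave_{S,\bb}f\|_\cC^2+\|f-\ave_{c,\bb}f\|_\cC^2\leqslant\mathrm{Err}\leqslant\gamma^2. \qedhere\]
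\end{proof}

\noindent 6.2. \textbf{Approximation by finitely many sets.} The following is the main result of this section.

\begin{prop}\label{p:lower}
Let $j\geqslant2$, let $A$ have order at most $j$ and measure $\delta>0$, and let $\ee>0$. Then there exist a region $S$ with $|S|\geqslant1/2$, a $(j-1)$-tuple $\bb$ disjoint from $S$, and sets $B,A_1,\dots,A_t$ in an extension of the model over $S$, with the following properties.
\begin{enumerate}
\item[(i)] The sets $A_1,\dots,A_t$ do not depend on $x_S$.
\item[(ii)] The set $B$ has positive measure and has order at most $j-1$ in this model.
\item[(iii)] On $B$ we have $\ave_\bb\one_A\geqslant\delta/2$ and $\min_i\ave_\bb|\one_A-\one_{A_i}|\leqslant4\ee$.
\end{enumerate}
\end{prop}

The set where (iii) holds has no reason to have smaller order. We shall place inside it a set defined by two conditions of smaller order. The first says that many modifications of the point on a small region have nearly the same section as the point itself. The second says that almost all these modifications have sections close to one of the $A_i$.

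Write $f=\one_A$. For a region $I$ disjoint from $\bb$ and a new variable $z\in G^I$, let $f^z$ be the function $f$ with $x_I$ replaced by $z$. Define
\[ \psi_I=\prob_z\big(\ave_\bb|f-f^z|\leqslant2\ee\big). \]
Call a function \textit{$(I,\bb)$-simple with $M$ pieces} if it has the form $\sum_{i=1}^M\one_{U_i}q_i$, where the sets $U_i\in\cA(\bb)$ partition $\Omega$ and the functions $q_i$ do not depend on $x_I$. Such functions are dense in $L^1(\cA(I,\bb))$.

\begin{fact}\label{f:psi}
If $f'$ is $(I,\bb)$-simple with $M$ pieces and $\eta>0$, then
\[ \mu\big(\{\ave_\bb|f-f'|\leqslant\ee\}\cap\{\psi_I<\eta\}\big)\leqslant M\eta. \]
Consequently, $\psi_I>0$ on the set $\{\ave_\bb|f-\ave_{I,\bb}f|<\ee\}$.
\end{fact}

\begin{proof}
Let $U_i'=U_i\cap\{\ave_\bb|f-f'|\leqslant\ee\}$. The event that a point and its modification by $z$ both lie in $U_i'$ is $\cA(\bb)$-measurable. On this event $f'$ takes the same value at the two points, so $\ave_\bb|f-f^z|\leqslant2\ee$. Hence $\psi_I\geqslant\ave_I\one_{U_i'}$ on $U_i'$. The part of $U_i'$ on which $\ave_I\one_{U_i'}<\eta$ has measure at most $\eta$. This proves the inequality.

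For the last claim, let $\eta\to0$. Then apply the result to a sequence of simple functions $f'$ for which $\ave_\bb|f'-\ave_{I,\bb}f|\to0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Since $f$ has order at most $j$, there are a $j$-tuple $(c^\circ,\bb^\circ)$ whose union has size at most $1/8$, and a $(c^\circ,\bb^\circ)$-simple function $f'$, with $M$ pieces say, such that $\|f-f'\|_1\leqslant\ee\delta/8$. Put $\eta=\delta/(8M)$, and choose $\gamma>0$ with $\gamma<\delta/8$ and $2\gamma/(\ee\eta)<\delta/8$. Let $(c,\bb)$ be given by Lemma \ref{l:large}.

The function $f'$ is also $(c,\bb)$-simple. By Fact \ref{f:psi} and Markov's inequality, $\mu(\psi_c<\eta)\leqslant\delta/4$. Since $\mu(\ave_\bb f\geqslant\delta/2)\geqslant\delta/2$, the set
\[ B_1=\{\ave_\bb f\geqslant\delta/2\}\cap\{\psi_c\geqslant\eta\} \]
has measure at least $\delta/4$. So $V=\{\mu(B_1\mid\cC)\geqslant\delta/8\}$ has measure at least $\delta/8$. Let $S$ be the region which Lemma \ref{l:large} provides for $V$, and put
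\[ Z=\{\ave_\bb|f-\ave_{S\cup c,\bb}f|\geqslant\ee\}. \]
The $\sigma$-algebra $\cC$ is contained in both $\cA(\bb)$ and $\cA(c)$. Hence, on a $\cC$-measurable subset of $V$ of positive measure, Markov's inequality gives first $\mu(Z\mid\cC)\leqslant\gamma/\ee$ and then
\[ \mu\big(\ave_c\one_Z\geqslant\eta/2\mid\cC\big)\leqslant\frac{2\gamma}{\ee\eta}<\frac{\delta}{8}. \]
It follows that
\begin{equation}\label{e:pos}
\mu\big(B_1\cap\{\ave_c\one_Z<\eta/2\}\big)>0.
\end{equation}

Adjoin independent variables $y_1,\dots,y_t\in G^{S\cup c}$, on which $\Sym(S\cup c)$ acts by permuting coordinates. Let $A_i$ be the set whose indicator is $f^{y_i}$, that is, $f$ with $x_{S\cup c}$ replaced by $y_i$. Then (i) holds. Put
\[ Z_t=\big\{\min_i\ave_\bb|f-f^{y_i}|>2\ee\big\}\qquad\text{and}\qquad B=B_1\cap\{\ave_c\one_{Z_t}<\eta\}. \]
By Lemma \ref{l:calc}(i), the average of $\one_{Z_t}$ over $y_1,\dots,y_t$ is $(1-\psi_{S\cup c})^t$. By Fact \ref{f:psi}, this tends to zero outside $Z$ as $t\to\infty$. So, by \eqref{e:pos}, we can fix $t$ such that $B$ has positive measure.

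We next bound the order of $B$ in the model over $S$, using Lemma \ref{l:order} three times.
\begin{itemize}
\item The function $\ave_\bb f$ has order at most $j-1$.
\item For $z\in G^c$, the function $|f-f^z|$ is symmetric in the model over $N\setminus c$, extended by $z$ with the trivial action. So $\ave_\bb|f-f^z|$ has order at most $j-1$. Taking a level set and averaging over $z$ preserves this, by Lemma \ref{l:calc}(i). Thus $\psi_c$ has order at most $j-1$.
\item The set $Z_t$ is symmetric in the extended model over $S\cup c$. So $\ave_c\one_{Z_t}$ has order at most one.
\end{itemize}
This proves (ii).

Finally, on $B$ we have $\psi_c\geqslant\eta>\ave_c\one_{Z_t}$. So at almost every point of $B$ there is a set of $z\in G^c$ of positive measure for which
\[ \ave_\bb|f-f^z|\leqslant2\ee\qquad\text{and}\qquad\min_i\ave_\bb|f^z-f^{y_i}|\leqslant2\ee. \]
Here we used that $f^{y_i}$ does not depend on $x_c$. The triangle inequality gives (iii).
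\end{proof}


\section{Multiple recurrence for sets of bounded order}

Call a nonempty region \textit{divisible} if its cardinality is a multiple of every standard positive integer.

\begin{thm}\label{t:rec}
Suppose that $G$ has the linear Hales--Jewett property with constant $C$, and put $\rho_j=\frac12(2C)^{1-j}$. In any model, let $A$ have order at most $j$ and positive measure. Let $R_1,\dots,R_m$ be disjoint divisible regions of equal cardinality whose union has size at most $\rho_j$. Then $A$ is recurrent along $(R_1,\dots,R_m)$.
\end{thm}

\begin{proof}
We use induction on $j$, for all models and all $m$ at once. The case $j=1$ follows from Proposition \ref{p:one}.

Let $j\geqslant2$, $\delta=\mu(A)$ and $K=(\#G)^m$. Apply Proposition \ref{p:lower} with $\ee=\delta/(16K)$. By Lemma \ref{l:prod} there are $s$ and $n\leqslant Cms$ such that every $t$-coloring of $G^n$ has a monochromatic $m$-dimensional subspace of size $s$. Choose disjoint regions $R_1',\dots,R_n'\subseteq S$, each of cardinality $\#R_1/s$. They are divisible, and their union has size at most $C\rho_j=\rho_{j-1}/2$. Relative to $S$, its size is therefore at most $\rho_{j-1}$.

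By the inductive hypothesis, $B$ is recurrent along $(R_1',\dots,R_n')$. So there is a set of points $\omega$ of positive measure such that $\omega\cdot\bh\in B$ for every $\bh\in G^n$. For such a point, color $\bh$ by the least $i$ for which $\ave_\bb|\one_A-\one_{A_i}|\leqslant4\ee$ at $\omega\cdot\bh$. This coloring has a monochromatic subspace, and there are only finitely many subspaces and colors.

Hence there are an $m$-dimensional subspace $X\subseteq G^n$ of size $s$, a color $i$, and a set $\mathcal{E}\in\cA(\bb)$ of positive measure on which
\[ \mu(A^\bh\mid\cA(\bb))\geqslant\delta/2\quad\text{and}\quad\mu(A^\bh\,\triangle\,A_i\mid\cA(\bb))\leqslant4\ee\qquad\text{for every }\bh\in X. \]
Here $A^\bh=\{\omega:\omega\cdot\bh\in A\}$. We have used that the map $\omega\mapsto\omega\cdot\bh$ commutes with $\ave_\bb$ and preserves $A_i$. On $\mathcal{E}$ we get
\[ \mu\Big(\bigcap_{\bh\in X}A^\bh\ \Big|\ \cA(\bb)\Big)\geqslant\frac{\delta}{2}-8\ee(K-1)>0. \]
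Each variable of $X$ occupies $s$ of the regions $R_l'$, and so a region of cardinality $\#R_1$. Multiplication by the base point of $X$ preserves the measure. Thus $A$ is recurrent along $m$ regions of cardinality $\#R_1$, and by symmetry along $(R_1,\dots,R_m)$.
\end{proof}


\section{Proof of Theorem B}

Let $G$ and $F$ be as in Theorem B. We may assume that $k=\#F\geqslant2$, that $G$ acts on $\rr^d$ by orthogonal maps, and that $F=Gv$. After a rotation, we may also assume that every nonzero vector of $F-F$ has all its coordinates nonzero.

A direct application of the Cauchy--Schwarz inequality in $G^N$ would not lead to sets of bounded order, because two points of a line may differ by an element of a proper subgroup. We remove this obstacle by placing a differently rotated copy of $F$ in each coordinate.
\medskip

\noindent 8.1. \textbf{Random phases.} For $\lambda\in\cc^d$ and $a\in\rr^d$, let $\lambda*a\in\cc^d$ be the coordinatewise product. If all entries of $\lambda$ have modulus one, then $a\mapsto\lambda*a$ is an isometry.

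\begin{lem}\label{l:phase}
There is $0<\kappa\leqslant1$ with the following property. For every $\zeta>0$ there is a finite set $\Theta$ of complex numbers of modulus one such that
\[ \big|\ave_{\lambda,g}\,\xi(\lambda*gu)\big|^2\leqslant1-\kappa+\kappa\,\ave_\lambda\big|\ave_g\,\xi(\lambda*gv)\big|^2+\zeta \]
for every nonzero $u\in F-F$ and every character $\xi$ of the discrete group $\cc^d$. Here $\lambda\in\Theta^d$ and $g\in G$ are uniform.
\end{lem}

\begin{proof}
Every complex number is a finite sum of numbers of modulus one. Fix such a representation of each ratio $z_r/(2u_r)$, where $u,z\in F-F$, $u\neq0$ and $r\in[d]$. Let $\Theta_0$ be the finite set of all summands used. The group generated by $\Theta_0$ and $-1$ is abelian. So, for any $\zeta'>0$, it has a finite subset $\Theta=-\Theta$ with $\#(\theta\Theta\,\triangle\,\Theta)\leqslant\zeta'\,\#\Theta$ for every $\theta\in\Theta_0$.

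Let $\sigma^2=1-|\ave\,\xi(\lambda*gu)|^2$ be the variance of $\xi(\lambda*gu)$. Changing the sign of $\lambda_r$ preserves the law of this variable. Comparing the two versions and keeping only the term $g=1$, we get
\[ \ave_\lambda|\xi(2\lambda_ru_re_r)-1|^2\leqslant4\,\#G\,\sigma^2, \]
where $e_r$ is the $r$-th basis vector. For $z\in F-F$, the vector $\lambda*z$ is a sum of a bounded number of vectors $2\theta\lambda_ru_re_r$ with $\theta\in\Theta_0$. By the triangle inequality and the almost invariance of $\Theta$,
\[ \ave_\lambda|\xi(\lambda*z)-1|^2\leqslant C'(\sigma^2+\zeta'), \]
where $C'\geqslant1$ depends only on $F$ and $G$. Taking $z=gv-g'v$ and averaging over $g$ and $g'$ gives
\[ 1-\ave_\lambda|\ave_g\,\xi(\lambda*gv)|^2\leqslant C'(\sigma^2+\zeta'). \]
The lemma follows with $\kappa=1/C'$ and $\zeta'=\zeta$.
\end{proof}

\noindent 8.2. \textbf{The model.} Suppose that $F$ is not density Ramsey. By scaling, there is $\delta>0$ such that, for every $r>0$, every finite subset of a Euclidean space has a subset of density at least $\delta$ with no congruent copy of $rF$.

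Put $j=k-1$. For each $n$, take sets $R\subseteq N$ with $\#R=n!$ and $\#N=\lceil\rho_j^{-1}\rceil\,n!$. Let $\Theta$ be given by Lemma \ref{l:phase} for $\zeta=(\#N)^{-2}$. Let $\Lambda$ be the subgroup of $\cc^d$ generated by the vectors $\lambda*a$ with $\lambda\in\Theta^d$ and $a\in F$. It is free abelian of finite rank.

For $\lambda\in(\Theta^d)^N$, $x\in G^N$ and $a\in F$, define $p_a\in\Lambda^N$ by
\[ p_a(i)=\lambda_i*x_ia\quad\text{for }i\in R,\qquad p_a(i)=0\quad\text{for }i\notin R. \]
Then $(p_a)_{a\in F}$ is a congruent copy of $\sqrt{\#R}\,F$.

Identify $\Lambda^N$ with a lattice $\zz^D$. In the box $\{0,\dots,M-1\}^D$, take a subset of density at least $\delta$ with no congruent copy of $\sqrt{\#R}\,F$. Delete its points near the boundary and reduce modulo $M$. For large $M$ this gives a set $A_0\subseteq\Gamma^N$, where $\Gamma=\Lambda/M\Lambda$, of density at least $\delta/2$. It contains no translate of any of the finitely many configurations $(p_a)_{a\in F}$, or of their images under permutations of $N$.

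Let $W_0=\Sym(N)\times\Gamma^N$ and $f_0(\sigma,y)=\one_{A_0}(y\circ\sigma)$. The function $f_0$ is invariant under the action $\pi(\sigma,y)=(\pi\sigma,y\circ\pi^{-1})$ of $\Sym(N)$. For functions $f_a$ on $W_0$, put
\[ \mathrm{T}\big((f_a)_{a\in F}\big)=\ave\prod_{a\in F}f_a(\sigma,y+p_a), \]
where $\sigma,y,\lambda,x$ are independent and uniform. By construction,
\begin{equation}\label{e:zero}
\mathrm{T}(f_0,\dots,f_0)=0.
\end{equation}

We now take the ultraproduct over $n$ and keep the same notation. We obtain a model with $W=W_0\times(\Theta^d)^N$, in which $R$ is divisible and $0<|R|\leqslant\rho_j$. The \textit{lift} of a function $u$ on $W_0$ is
\[ \widetilde{u}(\sigma,y,\lambda,x)=u\big(\sigma,\ y+(\lambda_i*x_iv)_{i\in N}\big). \]
The lift of $f_0$ is symmetric. Choose $g_a\in G$ with $g_av=a$. Absorbing the coordinates outside $R$ into $y$, we see that
\begin{equation}\label{e:count}
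\mathrm{T}(u,\dots,u)=\int\prod_{a\in F}\widetilde{u}(w,x\cdot g_a^R)\,d\mu.
\end{equation}

\noindent 8.3. \textbf{Reduction to bounded order.} We need two lemmas.

\begin{lem}\label{l:lift}
The function $(\widetilde{f_0})^{(j)}$ of Corollary \ref{c:struct} is the lift of a function $h:W_0\to[0,1]$.
\end{lem}

\begin{proof}
Let $\bb$ be a $j$-tuple with union $b$. Replace the variable $y$ by $y+(\lambda_i*x_iv)_{i\notin b}$. This change of variables preserves the measure and does not involve $x_b$. In the new variables, $\widetilde{f_0}$ does not depend on $(\lambda_i,x_i)_{i\notin b}$. By Lemma \ref{l:calc}(i), neither does $\ave_\bb\widetilde{f_0}$.

Thus, in the independent variables $\sigma$, $y'=y+(\lambda_i*x_iv)_{i\in N}$, $\lambda$ and $x$, the function $\ave_\bb\widetilde{f_0}$ depends only on $\sigma$, $y'$ and $(\lambda_i,x_i)_{i\in b}$. Let $\bb\to0$ along two sequences of tuples which are disjoint from each other. The common limit depends only on $\sigma$ and $y'$.
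\end{proof}

\begin{lem}\label{l:cs}
Let $(f_a)_{a\in F}$ be functions on $W_0$ bounded by $1$. Suppose that one of them, call it $u$, satisfies $\ave_\bb\widetilde{u}=0$ for every $j$-tuple $\bb$. Then $\mathrm{T}((f_a)_{a\in F})=0$.
\end{lem}

\begin{proof}
We may assume that the functions are internal. Write $F=\{a_1,\dots,a_k\}$ with $u=f_{a_k}$. Partition $R$ into regions $R_1,\dots,R_j$ of equal size. For each $l\in[j]$, subtract from $y$ the restriction of $p_{a_l}$ to $R_l$. After this change of variables, the factor $f_{a_l}$ does not depend on $(\lambda_i,x_i)_{i\in R_l}$. Applying the Cauchy--Schwarz inequality $j$ times, as in \cite{Go}, we obtain
\begin{equation}\label{e:gcs}
|\mathrm{T}|^{2^j}\leqslant\ave\prod_{e\in\{0,1\}^j}u\big(\sigma,\ y+z_1^{e_1}+\dots+z_j^{e_j}\big).
\end{equation}
Here $z_l^0$ and $z_l^1$ are independent copies of the vector $(\lambda_i*x_i(a_k-a_l))_{i\in R_l}$.

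Fix $l$, and fix $\sigma$ and all pairs $(z_{l'}^0,z_{l'}^1)$ with $l'\neq l$. The right-hand side of \eqref{e:gcs} then has the form $\ave_y(\ave_z\Delta(y+z))^2$ with $|\Delta|\leqslant1$. By Parseval's identity on $\Gamma^N$, this equals
\[ \sum_\xi|\widehat{\Delta}(\xi)|^2\prod_{i\in R_l}\big|\ave_{\lambda,g}\,\xi_i(\lambda*g(a_k-a_l))\big|^2. \]
Every character of $\Lambda$ extends to $\cc^d$, so Lemma \ref{l:phase} applies. Up to an infinitesimal error, the product is at most
\[ \prod_{i\in R_l}\Big(1-\kappa+\kappa\,\ave_\lambda|\ave_g\,\xi_i(\lambda*gv)|^2\Big)=\ave_{c_l}\prod_{i\in c_l}\ave_\lambda|\ave_g\,\xi_i(\lambda*gv)|^2, \]
where the random set $c_l\subseteq R_l$ contains each coordinate independently with probability $\kappa$. So, up to an infinitesimal error, \eqref{e:gcs} remains valid if we replace $(z_l^0,z_l^1)$ by the pair
\[ (\lambda_i*x_i^0v)_{i\in c_l},\qquad(\lambda_i*x_i^1v)_{i\in c_l}, \]
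with a common $\lambda$ and independent $x^0,x^1$.

After doing this for $l=1,\dots,j$ in turn, the right-hand side becomes the average of $\|\widetilde{u}\|_{\square(\bc)}^{2^j}$ over $\bc=(c_1,\dots,c_j)$. Almost surely all these regions have positive size, and then $\|\widetilde{u}\|_{\square(\bc)}=0$ by Lemma \ref{l:calc}(iii).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $h$ be given by Lemma \ref{l:lift}. By Corollary \ref{c:struct}, the function $f_0-h$ satisfies the hypothesis of Lemma \ref{l:cs}. Replacing $f_0$ by $h$ in one position at a time, we deduce from \eqref{e:zero} that $\mathrm{T}(h,\dots,h)=0$.

On the other hand, $\widetilde{h}$ has order at most $j$ and mean at least $\delta/2$. So the set $A=\{\widetilde{h}\geqslant\delta/4\}$ has order at most $j$ and positive measure. By Theorem \ref{t:rec} it is recurrent along $R$. Then \eqref{e:count} gives $\mathrm{T}(h,\dots,h)>0$, a contradiction.
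\end{proof}


\section{Consequences}

\noindent 9.1. \textbf{Proof of Theorem A.} Suppose that a solvable group of isometries acts transitively on $F$. Its image in the group of permutations of $F$ is a finite solvable group, which has the linear Hales--Jewett property by Theorem C. By Theorem B, $F$ is density Ramsey. For a regular polygon we take its cyclic group of rotations. \qed
\medskip

Subsets of density Ramsey sets are density Ramsey. Hence Theorem A also covers every configuration which embeds in a product of regular polygons of arbitrary radii.
\medskip

\noindent 9.2. \textbf{Measurable sets.} The finite statement yields copies at every scale, small as well as large.

\begin{cor}
Let $F$ be as in Theorem A and let $\delta>0$. There is $n_0$ such that, for $n\geqslant n_0$, every measurable set $E\subseteq\rr^n$ of upper Banach density greater than $\delta$ contains a congruent copy of $rF$ for every $r>0$.
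\end{cor}

\begin{proof}
Let $Y\subseteq\rr^{n_0}$ be given by Theorem A, and fix $r>0$. Averaging over the translates of $rY$ by the points of a large cube in which $E$ is dense, we find a translate with at least $\delta\,\#Y$ points in $E$. These points contain a congruent copy of $rF$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BL} V. Bergelson and A. Leibman, \textit{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. 150 (1999), 33--75.

\bibitem{BKLM} A. Bhangale, S. Khot, Y. P. Liu and D. Minzer, \textit{A counting lemma for somewhat restricted 3-APs}, arXiv:2608.17365.

\bibitem{DS} A. De and R. A. Servedio, \textit{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proc. STOC 2014.

\bibitem{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \textit{A density version of the Carlson--Simpson theorem}, J. Eur. Math. Soc. 16 (2014), 2097--2164.

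\bibitem{ES} G. Elek and B. Szegedy, \textit{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. 231 (2012), 1731--1772.

\bibitem{E} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \textit{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

\bibitem{FR} P. Frankl and V. R\"odl, \textit{A partition property of simplices in Euclidean space}, J. Amer. Math. Soc. 3 (1990), 1--7.

\bibitem{Fu} H. Furstenberg, \textit{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \textit{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991), 64--119.

\bibitem{Go} W. T. Gowers, \textit{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. 166 (2007), 897--946.

\bibitem{GL} V. Guruswami and S. Li, \textit{Density Frankl--R\"odl on the sphere}, arXiv:2505.09839.

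\bibitem{HJ} A. W. Hales and R. I. Jewett, \textit{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem{HHM} J. H\k{a}z\l{}a, T. Holenstein and E. Mossel, \textit{Product space models of correlation: between noise stability and additive combinatorics}, Discrete Analysis 2018:20.

\bibitem{KK} V. Kanellopoulos and M. Karamanlis, \textit{A Hales--Jewett type property of transitive solvable groups}, Mathematika 66 (2020).

\bibitem{Kr} I. \Kriz, \textit{Permutation groups in Euclidean Ramsey theory}, Proc. Amer. Math. Soc. 112 (1991), 899--907.

\bibitem{LRW} I. Leader, P. A. Russell and M. Walters, \textit{Transitive sets in Euclidean Ramsey theory}, J. Combin. Theory Ser. A 119 (2012), 382--396.

\bibitem{Mo} E. Mossel, \textit{Gaussian bounds for noise correlation of functions}, Geom. Funct. Anal. 19 (2010), 1713--1756.

\bibitem{NP} D. Nualart and G. Peccati, \textit{Central limit theorems for sequences of multiple stochastic integrals}, Ann. Probab. 33 (2005), 177--193.

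\bibitem{PT} G. Peccati and C. A. Tudor, \textit{Gaussian limits for vector-valued multiple stochastic integrals}, S\'eminaire de Probabilit\'es XXXVIII, Springer, 2005, 247--262.

\bibitem{RS} V. R\"odl and M. Sales, \textit{Nowhere dense Ramsey sets}, arXiv:2402.17137.

\end{thebibliography}

\end{document}
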